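\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\loc}{{\rm loc}}
\newcommand{\orb}{{\rm orb}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\begin{document}
\title{Finiteness of algebraic fundamental groups\\ via the trace map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Xu's finiteness theorems for the algebraic fundamental
groups of klt singularities and of log Fano orbifolds. The degree of a cover is
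bounded by a dimension count and one application of relative Kawamata--Viehweg
vanishing.
\end{abstract}

\tableofcontents

\bigskip
\noindent{\bf MSC class}: 14J17, 14J45, 14F18.

\section{Introduction}

All varieties in this note are complex. The local fundamental group
$\pi_1^{\loc}(X,x)$ of a normal singularity of dimension at least two is the
fundamental group of its link. Its use in singularity theory goes back to
Mumford's topological characterization of smooth points on surfaces
\cite{Mum61}. Koll\'ar asked whether this group is finite for klt singularities
\cite[26]{Kol11}. Xu answered the question for the profinite completion
$\hat\pi_1^{\loc}(X,x)$.

\begin{thm}[{\cite[Theorem 1]{Xu14}}]\label{t-local}
If $x\in(X,\Delta)$ is an algebraic klt singularity of dimension $n\ge2$, then
$\hat\pi_1^{\loc}(X,x)$ is a finite group.
\end{thm}

The condition $n\ge 2$ is implicit in \cite{Xu14}, as the link of a point on a
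smooth curve is a circle. Xu also proved a projective counterpart.

\begin{thm}[{\cite[Theorem 2]{Xu14}}]\label{t-global}
Suppose that $(X,\Delta+\Delta')$ is projective and klt, with
$-(K_X+\Delta+\Delta')$ ample, $\Delta'\ge0$, and every coefficient of $\Delta$
of the form $1-\frac1m$ for a positive integer $m$. If $X^0\subset X$ is the
orbifold locus of $(X,\Delta)$, then $\hat\pi_1^{\orb}(X^0,\Delta|_{X^0})$ is a
finite group.
\end{thm}

Several proofs are known. Xu reduces Theorem \ref{t-global} to a bound for the
degree of a crepant cover, which he gets from the boundedness results of
\cite{HMX14}. He then proves Theorem \ref{t-local} by extracting a Koll\'ar
component with the minimal model program \cite{BCHM10}. The passage from local to
global is worked out in \cite{GKP16}. Braun \cite{Bra21} shows by a
local-to-global induction that the topological groups themselves are finite; see
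\cite{LT26} for an approach to Fano orbifolds through free curves. Xu and Zhuang
\cite{XZ21} get a sharp bound from the existence and uniqueness of the minimizer
of the normalized volume, and Z.~Liu \cite{Liu26} extends their degree formula to
non-Galois covers.

Another route passes through characteristic $p$. Carvajal-Rojas, Schwede and
Tucker \cite{CST18} bound the local fundamental group of a strongly $F$-regular
singularity by the reciprocal of its $F$-signature. Bhatt, Gabber and Olsson
\cite{BGO17} deduce Theorem \ref{t-local} from this. The uniform lower bounds for
the $F$-signature found by Ajit and Apsley \cite{AA26} and by Luo and Polstra
\cite{LP26} shorten the deduction and make it effective (cf.\
\cite[Corollary 1.6]{AA26}). This is the simplest earlier proof that we know. It
rests on the theorem that klt pairs have strongly $F$-regular reductions
\cite{Tak04}, on the $F$-signature and its transformation rule, and on spreading
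out.

The proof below stays in characteristic zero. It needs no minimal models, no
boundedness theorem, no theory of volumes or signatures, and no induction on the
dimension. Its main point is the inequality
$$\lct_x(X,\Delta;\Tr f)\le \dim X\cdot\lct_y(Y,\Delta_Y;f)$$
for a finite crepant morphism $y\in(Y,\Delta_Y)\to x\in(X,\Delta)$ of klt
singularities (Lemma \ref{l-trace}). This follows by adjoining a root of $f$ and
applying Skoda's theorem to the conjugates of the root. Now a cover of degree $d$
has $d$ times as many functions ``of degree $k$'' as the base, so one of them
vanishes to order $d^{1/n}k$ at a given smooth point. We let this point move to
$y$ along a curve. The trace is then a polynomial of degree $k$, up to a fixed
factor, whose singularity is too bad if $d$ is large. The resulting bound
(Proposition \ref{p-bound}) is explicit and gives both theorems. We do not
recover the sharp constant of \cite{XZ21} or the topological theorem of
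\cite{Bra21}.

\vspace{4mm}
\noindent{\bf Sources of the ideas}: We know no reference for Lemma
\ref{l-trace}, but the ingredients of the proof all have precedents. The trace
map is central in \cite{CST18}, and Jeffries and Smirnov \cite{JS19} use it to
compare a cover with a free module. Traces of multiplier ideals are studied in
\cite{BST15}, and theorems of Brian\c{c}on--Skoda type in finite extensions are
familiar from plus closure \cite{HH95}. Lemma \ref{l-skoda} and its proof are
standard \cite[Section 9.6]{Laz04}. Lemma \ref{l-poly} is a valuative form of the
device of differentiating a polynomial until it becomes a unit, which we take
from \cite[Section 2]{AA26} (cf.\ \cite{LP26}). Moving a point of high
multiplicity into a singular point is the method of Angehrn and Siu \cite{AS95};
a similar specialization bounds the normalized volume in \cite{LX19}.

\section{Finiteness via the trace map}

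\noindent{\bf Notation and Convention:} Our reference for singularities of pairs
is \cite{KM98}. A {\it subpair} $(X,\Delta)$ is a normal variety with a
$\QQ$-divisor such that $K_X+\Delta$ is $\QQ$-Cartier. It is a {\it pair} if
$\Delta\ge0$. For a prime divisor $E$ over $X$ we write
$A(E)=1+a(E,X,\Delta)$ for the log discrepancy. A log resolution shows that
$(X,\Delta)$ is klt near $x$ if and only if $A(E)>0$ for every $E$ whose center
contains $x$. It also shows that being klt or lc is preserved by \'etale pullback
and by taking the product with a smooth curve.

A {\it crepant cover} $\pi:(Y,\Delta_Y)\to(X,\Delta)$ is a finite surjective
morphism of subpairs with $K_Y+\Delta_Y=\pi^*(K_X+\Delta)$. We use the Hurwitz
formula in the following form \cite[proof of Proposition 5.20]{KM98}. For each
divisor $E'$ over $Y$ there are a divisor $E$ over $X$ and an integer $e\ge1$
with
\begin{equation}\label{e-hurwitz}
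\ord_{E'}|_{\CC(X)}=e\cdot\ord_E,\qquad A(E')=e\cdot A(E),
\end{equation}
and every $E$ occurs in this way. We write $\Tr_{Y/X}$ for the trace of the
extension $\CC(Y)/\CC(X)$.

\vspace{6mm}
Let $(X,\Delta)$ be an affine klt pair of dimension $n\ge1$ and let $x\in X$ be a
closed point. Choose algebraically independent functions
$t_1,\dots,t_n\in\OO(X)$ vanishing at $x$. The divisor of
$dt_1\wedge\dots\wedge dt_n$ is an effective canonical divisor, so
$$D=\dv(dt_1\wedge\dots\wedge dt_n)+\Delta$$
is effective and $\QQ$-Cartier. As $(X,\Delta)$ is klt, we can fix a rational
number $\epsilon>0$ such that $(X,\Delta+\epsilon D)$ is lc. Put
$C=1+1/\epsilon$. Both theorems are consequences of the following bound.

\begin{prop}\label{p-bound}
In this setting, let $\pi:(Y,\Delta_Y)\to(X,\Delta)$ be a crepant cover such that
$\Delta_Y\ge0$ and $\pi^{-1}(x)$ consists of one point $y$. Then
$$\deg\pi\le\big(n(n+1)C\big)^n.$$
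\end{prop}

We first derive the global theorem from it, by taking cones.

\begin{proof}[Proof of Theorem \ref{t-global}]
We may assume $\dim X\ge1$. Put $\Theta=\Delta+\Delta'$. A finite quotient of
order $d$ of the orbifold fundamental group gives a finite morphism $\pi:Y\to X$
of degree $d$ from a normal variety. Since $X\setminus X^0$ has codimension at
least two, the ramification index $e$ over a prime divisor with coefficient
$1-\frac1m$ in $\Delta$ divides $m$; here we allow $m=1$. Define $\Theta_Y$ by
$K_Y+\Theta_Y=\pi^*(K_X+\Theta)$. Its coefficients are at least
$e(1-\frac1m)-(e-1)=1-\frac em\ge0$.

Choose $r>0$ such that $L=-r(K_X+\Theta)$ is Cartier, and form the normal affine
cones
$$\widetilde X=\Spec\bigoplus_{j\ge0}H^0(X,jL),\qquad
\widetilde Y=\Spec\bigoplus_{j\ge0}H^0(Y,j\pi^*L).$$
With the cone over $\Theta$ as boundary, $\widetilde X$ is klt
\cite[Lemma 3.1]{Kol13}. The morphism $\widetilde Y\to\widetilde X$ is finite,
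and only the vertex lies over the vertex. Away from the vertices it is the base
change of $\pi$ to a $\mathbb G_m$-bundle. So it has degree $d$, and the crepant
boundary on $\widetilde Y$ is the cone over $\Theta_Y$, which is effective.
Proposition \ref{p-bound} bounds $d$ independently of the quotient. A profinite
group whose finite quotients have bounded order is finite.
\end{proof}

For the proposition we need three lemmas. The first is Skoda's theorem. We recall
its proof, because we will apply it with a boundary that need not be effective.
For an affine subpair $(Z,\Delta_Z)$, the multiplier ideal is the fractional ideal
$$J=\{u\in\CC(Z)\mid \ord_E u+A(E)>0\text{ for all divisors $E$ over }Z\}.$$
If $\mu:W\to Z$ is a log resolution and
$M=\lceil K_W-\mu^*(K_Z+\Delta_Z)\rceil$, then $J=H^0(W,\OO_W(M))$. Indeed, the
inequalities for the divisors on $W$ say that $\dv u+M\ge0$. They imply the other
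inequalities, since a simple normal crossing pair with coefficients less than $1$
is klt.

\begin{lem}\label{l-skoda}
Let $(Z,\Delta_Z)$ be an affine subpair of dimension $N\ge1$ and let
$\fb\subset\OO(Z)$ be a nonzero ideal. If $A(E)>N\ord_E\fb$ for all divisors $E$
over $Z$, then $1\in\fb J$.
\end{lem}

\begin{proof}
Take a projective log resolution $\mu$ with $\fb\OO_W=\OO_W(-H)$. The hypothesis
gives $M-NH\ge0$. It suffices to prove the assertion near each closed point
$z\in Z$. Since $\dim\mu^{-1}(z)<N$, after shrinking $Z$ we may assume that $N$
general linear combinations $b_1,\dots,b_N$ of generators of $\fb$ generate
$\OO_W(-H)$. Their Koszul complex gives an exact sequence
$$0\to\OO_W(M)\to\cdots\to\OO_W(M-(N-1)H)^{\oplus N}
\xrightarrow{(b_i)}\OO_W(M-NH)\to0,$$
whose terms are sums of the sheaves $\OO_W(M-jH)$, $0\le j\le N$.

The relative Kawamata--Viehweg theorem \cite[Corollary 2.68]{KM98} says that
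$R^i\mu_*\OO_W(K_W+\lceil Q\rceil)=0$ for $i>0$ if $Q$ is a $\mu$-nef
$\QQ$-divisor whose fractional part has simple normal crossing support. Taking
$Q=-\mu^*(K_Z+\Delta_Z)-jH$, we see that no term of the sequence has higher
direct images. So the sequence stays exact under $\mu_*$. Hence $1=\sum b_iu_i$
with $u_i\in H^0(W,\OO_W(M-(N-1)H))\subset J$.
\end{proof}

The second lemma is the key step.

\begin{lem}\label{l-trace}
Let $\pi:(Y,\Delta_Y)\to(X,\Delta)$ be a crepant cover of affine pairs of
dimension $N\ge 1$, with $\pi^{-1}(x)=\{y\}$. Let $f\in\OO(Y)$ have nonzero trace
$w=\Tr_{Y/X}f$, and let $c>0$ be rational. If $(X,\Delta+Nc\dv w)$ is klt near
$x$, then $(Y,\Delta_Y+c\dv f)$ is klt near $y$.
\end{lem}

\begin{proof}
Shrink $X$ so that $(X,\Delta+Nc\dv w)$ is klt, and write $c=p/q$ with positive
integers $p,q$. Choose a finite Galois extension of $\CC(X)$, with group $G$,
which contains $\CC(Y)$ and an element $h$ with $h^q=f^p$. Let $Z$ be the
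normalization of $X$ in this field, and define $\Delta_Z$ so that $Z\to X$, and
hence $Z\to Y$, is crepant. The multiplier ideal $J$ of $(Z,\Delta_Z)$ is
$G$-invariant.

Let $\fb\subset\OO(Z)$ be generated by the $\sigma(h)$, $\sigma\in G$. Since $w$
is a sum of conjugates of $f$, the hypothesis and \eqref{e-hurwitz} give
$$A(E)>Nc\ord_Ew\ge Nc\min_{\sigma\in G}\ord_E\sigma(f)=N\ord_E\fb$$
for every $E$ over $Z$. By Lemma \ref{l-skoda} we have
$1=\sum_\sigma\sigma(h)u_\sigma$ with $u_\sigma\in J$. Set
$$u=\sum_{\sigma\in G}\sigma^{-1}(u_\sigma)\in J,\qquad g=\Tr_{Z/Y}(hu).$$
Conjugate elements have the same trace, so
\begin{equation}\label{e-unit}
\Tr_{Y/X}g=\Tr_{Z/X}(hu)=\Tr_{Z/X}\Big(\sum_\sigma\sigma(h)u_\sigma\Big)=|G|.
\end{equation}

The function $g$ is the sum of the $\tau(h)\tau(u)$ for $\tau\in\Gal(Z/Y)$, and
here $\tau(h)^q=f^p$ and $\tau(u)\in J$. Therefore
\begin{equation}\label{e-g}
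\ord_Eg+A(E)>c\ord_Ef
\end{equation}
for all $E$ over $Z$. By \eqref{e-hurwitz} the same holds for all $E$ over $Y$.

If $E$ is a prime divisor on $Y$, then $A(E)\le1$ because $\Delta_Y\ge0$, so
\eqref{e-g} gives $\ord_Eg>-1$. Thus $g$ is regular on $Y$. As $y$ is the only
point over $x$, every conjugate of $g$ takes the value $g(y)$ at any point of $Z$
over $x$. So \eqref{e-unit} gives $\deg\pi\cdot g(y)=|G|$, and $g(y)\ne0$. For
$E$ with center containing $y$, inequality \eqref{e-g} now reads
$A(E)>c\ord_Ef$, as required.
\end{proof}

The last lemma bounds the singularities of a polynomial in $t=(t_1,\dots,t_n)$ by
its degree. We return to the setting of Proposition \ref{p-bound}. For a smooth
curve $B$, we give $X\times B$ the boundary $\Delta\times B$.

\begin{lem}\label{l-poly}
Let $b\in B$ be a point of a smooth affine curve. Let
$P\in\OO(B)[T_1,\dots,T_n]$ have degree at most $k$, and suppose that some
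coefficient of $P$ is nonzero at $b$. Then
$$\ord_EP(t)\le Ck\cdot A(E)$$
for every divisor $E$ over $X\times B$ whose center contains $(x,b)$.
\end{lem}

\begin{proof}
Shrink $B$ around $b$ so that it has an \'etale coordinate $t_0$, and put
$\eta=dt_0\wedge dt_1\wedge\dots\wedge dt_n$. Then
$\dv\eta+\Delta\times B=D\times B$. By the definition of the log discrepancy and
the choice of $\epsilon$,
$$1+\ord_E\eta=A(E)+\ord_E(D\times B)\le C\cdot A(E).$$
Here $\ord_E\eta$ is the order of the form $\eta$ on a smooth model containing
$E$. Let $\partial_0,\dots,\partial_n$ be the derivations of $\CC(X\times B)$
dual to $dt_0,\dots,dt_n$. For a nonzero rational function $g$, the form
$$\frac{\partial_ig}{g}\,\eta
=dt_0\wedge\dots\wedge dt_{i-1}\wedge\frac{dg}{g}\wedge dt_{i+1}\wedge\dots\wedge dt_n$$
has at most a simple pole along $E$. Hence
\begin{equation}\label{e-der}
\ord_Eg\le\ord_E\partial_ig+C\cdot A(E).
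\end{equation}
Choose a monomial $T^\alpha$ whose coefficient in $P$ is nonzero at $b$. Since
$t(x)=0$, the regular function
$\partial_1^{\alpha_1}\cdots\partial_n^{\alpha_n}P(t)$ is nonzero at $(x,b)$, so
its order along $E$ is $0$. Apply \eqref{e-der} $|\alpha|\le k$ times.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-bound}]
Let $d=\deg\pi$, and choose a basis $s_1,\dots,s_d\in\OO(Y)$ of $\CC(Y)$ over
$\CC(X)$. Clearing denominators in the dual basis for the trace form, we get
$s_1',\dots,s_d'\in\OO(Y)$ and $0\ne a\in\OO(X)$ with
$$\Tr_{Y/X}(s_is_j')=a\delta_{ij}.$$
Fix a positive integer $C'$ such that $(X,\Delta+\frac1{C'}\dv a)$ is lc.

Take an irreducible curve in $Y$ which passes through $y$ and meets the smooth
locus. Let $B$ be its normalization, $b\in B$ a point over $y$, and
$\Gamma\subset Y\times B$ the graph of $B\to Y$. Then $(y,b)\in\Gamma$, and the
generic point of $\Gamma$ is a smooth $\CC(B)$-rational point of the
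$n$-dimensional variety $Y_{\CC(B)}$.

Let $k\ge1$ and $m=\lceil d^{1/n}k\rceil$. Consider the functions
$$F=\sum_{i=1}^ds_iP_i(t),\qquad P_i\in\CC(B)[T_1,\dots,T_n],\quad\deg P_i\le k.$$
The $P_i$ have $d\binom{k+n}{n}$ coefficients in all. Vanishing to order at least
$m$ at the generic point of $\Gamma$ imposes $\binom{m-1+n}{n}$ linear conditions
over $\CC(B)$. Multiplying the inequalities $m-1+i<d^{1/n}(k+i)$ for
$1\le i\le n$ gives
$$\binom{m-1+n}{n}<d\binom{k+n}{n},$$
so there is a solution with the $P_i$ not all zero. Multiply it by a power of a
local parameter at $b$ and shrink $B$ around $b$. We may then assume that all the
coefficients are regular on $B$, and that some coefficient of some $P_j$ is
nonzero at $b$.

The regular function $f=s_j'F$ on $Y\times B$ has trace
$$\Tr_{Y\times B/X\times B}f=aP_j(t)\ne0,$$
and it has multiplicity at least $m$ along $\Gamma$. Blowing up $\Gamma$, which
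has codimension $n$, shows that
$(Y\times B,\ \Delta_Y\times B+\frac nm\dv f)$ is not klt near $(y,b)$. By Lemma
\ref{l-trace} with $N=n+1$, the pair
$$\Big(X\times B,\ \Delta\times B+\frac{n(n+1)}{m}\dv\big(aP_j(t)\big)\Big)$$
is not klt near $(x,b)$. So there is a divisor $E$ over $X\times B$, with center
containing $(x,b)$, such that
$$\frac{m}{n(n+1)}A(E)\le\ord_Ea+\ord_EP_j(t)\le(C'+Ck)A(E).$$
The second inequality comes from the choice of $C'$ and Lemma \ref{l-poly}. Since
$A(E)>0$, we obtain
$$d^{1/n}k\le m\le n(n+1)(C'+Ck).$$
Neither $C$ nor $C'$ depends on $k$. Divide by $k$ and let $k\to\infty$.
\end{proof}

\begin{rem}
The factor $C^n$ cannot be improved. On $\mathbb A^n$ with
$\Delta=(1-\frac1r)\sum_i\{t_i=0\}$ and $r\ge2$, we can take $C=r$. Extracting
$r$-th roots of the coordinates gives a crepant cover of degree $r^n$ with
$\Delta_Y=0$.
\end{rem}

It remains to turn covers of the link into algebraic covers. We use two standard
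comparison theorems, which hold for every normal singularity.
\begin{enumerate}
\item If $U$ is a normal complex space and $x\in U$ is a non-isolated point, then
every finite unramified cover of $U\setminus\{x\}$ extends to a finite normal
cover of $U$ (Grauert--Remmert, \cite[XII, Th\'eor\`eme 5.4]{SGA1}).
\item Pullback is an equivalence between the finite \'etale covers of the
punctured spectra of the henselization $\OO^h_{X,x}$ and of the completion
$\widehat\OO_{X,x}$ (\cite[Corollaire, p.~579]{Elk73}).
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{t-local}]
We may assume that $(X,\Delta)$ is affine and klt. Fix $t_1,\dots,t_n$,
$\epsilon$ and $C$ as above. A finite quotient of $\pi_1^{\loc}(X,x)$ of order
$d$ gives a connected cover of degree $d$ of a punctured conical neighborhood of
$x$. Extend it by (1). The cover stays connected over all smaller punctured
conical neighborhoods, so the extension has one point over $x$. The completed
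local ring at that point is a normal domain, finite over $\widehat\OO_{X,x}$ and
\'etale of degree $d$ over the punctured spectrum.

By (2) we get a connected \'etale cover of degree $d$ of the punctured spectrum
of $\OO^h_{X,x}$. The normalization of $\OO^h_{X,x}$ in this cover is a domain
finite over a henselian local ring, so it is local. It descends to an affine
\'etale neighborhood $(X',x')\to(X,x)$. After shrinking $X'$, we have a finite
morphism $\pi:Y\to X'$ of normal varieties which has degree $d$, is \'etale over
$X'\setminus\{x'\}$, and has one point over $x'$.

As $n\ge2$, the morphism $\pi$ is \'etale in codimension one. So it is crepant
for the pullbacks of $\Delta$, which are effective. The pullbacks of the $t_i$
and the same $\epsilon$ serve for $X'$, since $X'\to X$ is \'etale. Proposition
\ref{p-bound} gives $d\le(n(n+1)C)^n$. This holds for every finite quotient, so
$$|\hat\pi_1^{\loc}(X,x)|\le\big(n(n+1)C\big)^n,$$
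which proves the theorem.
\end{proof}

\end{document}
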